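\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\eps}{\varepsilon}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cJ}{\mathcal{J}}
\newtheorem{result}{Result}

\begin{document}

\title{Energy transfer in 2d turbulence with power law stirring:\\ exact bounds versus scaling theories}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the steady state of the two-dimensional Navier--Stokes equation stirred by a Gaussian force, white in time, with spectrum $F_0k^{2-2\eps}$. Force and dynamics share one ultra-violet cut-off $M$, as in the simulations where Mazzino, Muratore-Ginanneschi and Musacchio observed an inverse cascade instead of renormalization group scaling. We prove bounds on the energy flux which use no closure and no cascade hypothesis, and which are uniform in the resolution and in large Reynolds numbers. For ordinary viscosity and $0<\eps<2$, a weighted mean of the flux lies between two positive multiples of $\eps(1-\eps)F_0M^{4-2\eps}$. It thus survives the inviscid limit, and is direct for $\eps<1$ and inverse for $\eps>1$. When friction is weak, at most a fraction $\eps^2/(4-\eps)^2$ of the injected power reaches large scales. At $\eps=0$ the equipartition spectrum persists under weak friction at every Reynolds number, whereas hyperviscosity produces a transfer with Kraichnan's sign. The cascade observed at $\eps=0$ therefore depends on the dissipation used in the simulations.
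\end{abstract}

\section{Introduction}

Two-dimensional ($2d$) turbulence is a basic test for non-equilibrium statistical mechanics. Its inviscid dynamics conserves both energy and enstrophy, and Kraichnan \cite{Kr67} argued that the first then flows to large scales and the second to small ones. The corresponding flux laws follow from the equations of motion once one assumes where the two invariants are dissipated \cite{Be99,BCPW,Du23}. Those assumptions are the hard part of the problem.

Power-law stirring offers a second approach. For a force with spectrum $F_0k^{2-2\eps}$, the renormalization group predicts the energy spectrum $p^{1-4\eps/3}$ \cite{FNS,Ho98}. Mazzino, Muratore-Ginanneschi and Musacchio \cite{MMM} pointed out that Kraichnan's assumptions give instead an inverse cascade for every $\eps<2$. They observed such a cascade numerically at $\eps=0$, and left the origin of the disagreement open. A later non-perturbative renormalization group calculation again found the canonical exponent \cite{MM12}.

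Few statements about the flux are known without assumptions. The conservation laws fix the sign of a combination of the two fluxes, but only outside the forcing band \cite{Fj53,Ey96,GT07}, and power-law stirring acts at all scales. Baiesi and Maes \cite{BM05} viewed each Fourier mode as coupled to its own heat bath, and deduced the direction of the enstrophy current from the positivity of entropy production (see also \cite{SF20}). Positivity does not prevent the current from vanishing as the Reynolds number or the resolution grows. Fluxes in truncated flows have been computed by asymptotic expansion about absolute equilibrium \cite{AB20}. Sznitman and Widmayer \cite{SW26} recently proved an inviscid condensation bound for a truncated system with an added random stirring that conserves energy and enstrophy.

Our purpose is to bound the flux from both sides for the truncated equation itself. We take the entropy balance from \cite{BM05,BBP} and add three results.
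\begin{enumerate}
\item The entropy production \emph{per mode} stays bounded away from zero at infinite Reynolds number and resolution. The mean transfer is then of order $F_0M^{4-2\eps}$, the order that \cite{MMM} derived from Kraichnan's assumptions. For ordinary viscosity and $0<\eps<1$, however, it has the opposite sign.
\item The second law limits the fraction of the power that an inverse cascade can carry.
\item At $\eps=0$, with ordinary viscosity and weak friction, the renormalization group spectrum holds at every Reynolds number.
\end{enumerate}

Section~\ref{sec:model} defines the model and section~\ref{sec:summary} expresses the two theories in terms of the flux. Section~\ref{sec:entropy} derives the results. Section~\ref{sec:numerics} applies them to the simulations of \cite{MMM}, and section~\ref{sec:discussion} states what remains open. The longer proofs are in the appendices.

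\section{The model}
\label{sec:model}

We work in a periodic square of side $L$ and keep the modes $k\in(2\pi/L)\mathbb Z^2$ with $0<|k|\le M$. All sums run over these modes, and $P$ is the projector onto them. The vorticity $\omega$ of the incompressible velocity $v$ obeys
\begin{equation}
\partial_t\omega+P(v\cdot\nabla\omega)=-\nu(-\Delta)^n\omega-\alpha(-\Delta)^{-m}\omega+f_\omega ,
\label{ns}
\end{equation}
with $\nu>0$, $n\ge1$ and $\alpha,m\ge0$. Ordinary viscosity is $n=1$ and Ekman friction is $m=0$.

Write $\omega=\sum|k|u_ke_k$, where the $e_k$ are the real Fourier modes, orthonormal for the spatial average. Then
\begin{equation}
du_k=(B_k(u)-\gamma_ku_k)\,dt+\sqrt{f_k}\,dW_k ,
\label{sde}
\end{equation}
where the $W_k$ are independent Wiener processes and
\begin{equation}
\gamma_k=\nu_k+\alpha_k,\quad \nu_k=\nu|k|^{2n},\quad \alpha_k=\alpha|k|^{-2m},\quad f_k=\frac{F_0}{L^2}|k|^{2-2\eps}.
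\end{equation}
We take $0\le\eps<3$. The quadratic term conserves energy, enstrophy and phase volume:
\begin{equation}
\sum u_kB_k=\sum k^2u_kB_k=\sum\partial_kB_k=0,\qquad \partial_k:=\partial/\partial u_k .
\label{cons}
\end{equation}
The noise is non-degenerate and the energy is a Lyapunov function. Hence \eqref{sde} has a unique steady state, with a smooth positive density $\rho$ and finite moments \cite{Kh}. Brackets denote averages over $\rho$.

Let $E_k=\av{u_k^2}$. Mode $k$ dissipates at the rate $d_k=2\gamma_kE_k$ and receives $T_k=d_k-f_k$ from the other modes. By \eqref{cons},
\begin{equation}
\sum d_k=\sum f_k=:I_{\mathcal E},\qquad \sum k^2d_k=\sum k^2f_k=:I_{\mathcal Z}.
\label{budgets}
\end{equation}
The energy flux, counted positive towards small scales, is $\Pi(K)=-\sum_{|k|\le K}T_k$. The mean enstrophy is $Z=\sum k^2E_k$. The natural units of flux and enstrophy, and the Reynolds number at the cut-off, are
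\begin{equation}
I_M=F_0M^{4-2\eps},\qquad Z_M=\frac{I_MM^2}{\nu M^{2n}},\qquad \cR^2=\frac{I_MM^2}{(\nu M^{2n})^3}.
\end{equation}

Below, $c$ and $C$ are positive constants which depend only on $n$, or also on $\eps$ when this is shown by a subscript. We always assume $LM\ge C$. A disc of radius $p$ contains at most $CL^2p^2$ modes, so
\begin{equation}
L^{-2}\sum h(|k|)\le C\int_0^Mh(p)\,p\,dp
\label{lattice}
\end{equation}
for every non-increasing $h\ge0$.

\section{Summary of the competing predictions}
\label{sec:summary}

In our notation, the solution of the K\'arm\'an--Howarth--Monin equation given in \cite{MMM} reads
\begin{equation}
\Pi(K)\simeq-I_{\mathcal E}+\sum_{|k|\le K}f_k
\label{khm}
\end{equation}
in the inertial range. For $\eps<2$ the first term is the inverse cascade. Renormalization group scaling corresponds to the second term alone. Two quantities distinguish the two cases.

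The first is the flux averaged over a disc,
\begin{equation}
\Phi(K):=\frac2{K^2}\int_0^K\Pi(p)\,p\,dp=-\sum\Big(1-\frac{k^2}{K^2}\Big)_+T_k .
\label{Phi}
\end{equation}
It is negative in Kraichnan's theory and positive in the renormalization group solution. The inequality of \cite{Ey96,GT07} states that $\Phi\le0$ outside the forcing band.

The second, defined for $\eps<2$, is the efficiency of the inverse cascade,
\begin{equation}
\theta:=\limsup\frac{-\Pi(K)}{I_{\mathcal E}}\qquad\text{as }LM\to\infty,\quad K/M\to0 .
\end{equation}
The parameters $\nu,\alpha,F_0$ may vary along the limit. Equation \eqref{khm} gives $\theta=1$, and the renormalization group gives $\theta=0$. Since no enstrophy is dissipated beyond $M$, the budgets \eqref{budgets} alone imply $\theta\le1/(3-\eps)$.

The steady state is known when $\gamma_k/f_k$ is an affine function of $k^2$. It is then one of Kraichnan's Gaussian equilibria, and $\Pi\equiv0$. For $n=1$ this happens at $\eps=0$ without friction \cite{FNS}, and at $\eps=1$ with any Ekman friction (compare \cite{DD02}).

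\section{The entropy balance and its consequences}
\label{sec:entropy}

Let $\xi_k=\partial_k\ln\rho$. In the steady state, the entropy created by the noise equals the contraction of phase volume:
\begin{equation}
\sum f_k\av{\xi_k^2}=2\sum\gamma_k .
\label{fisher}
\end{equation}
This identity is known \cite{BM05,BBP}, and appendix~\ref{ap:fisher} gives a proof.

Without non-linearity and friction, $u_k$ would be Gaussian with inverse variance
\begin{equation}
\psi_k=\frac{2\nu_k}{f_k}=\psi(k^2),\qquad \psi(t)=\frac{2\nu L^2}{F_0}\,t^{\beta},\qquad \beta:=n-1+\eps .
\end{equation}
We measure the departure from this Gaussian law by
\begin{equation}
y_k=\psi_kE_k,\quad r_k=\xi_k+\psi_ku_k,\quad \Sigma=\frac1{2\Gamma}\sum f_k\av{r_k^2},\quad \Gamma=\sum\nu_k .
\end{equation}
Without friction, $\Sigma$ is the entropy production per mode in units of the mean damping rate.

Integration by parts gives $\av{\xi_ku_k}=-1$. Expanding $r_k^2$ and using \eqref{fisher}, we find $\Gamma\Sigma=\sum\nu_k(y_k-1)+\sum\alpha_k$. Since $\psi_kT_k=2\gamma_ky_k-2\nu_k$, it follows that
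\begin{equation}
\tfrac12\sum\psi_kT_k=\Gamma\Sigma+\sum\alpha_k(y_k-1).
\label{balance}
\end{equation}
The Cauchy--Schwarz inequality applied to $\av{r_ku_k}=y_k-1$ gives
\begin{equation}
\Gamma\Sigma\ge\sum\nu_k\frac{(y_k-1)^2}{y_k}.
\label{CR}
\end{equation}

To bring in the flux, we use Taylor's formula
\[
\psi(k^2)=\psi(M^2)+\psi'(M^2)(k^2-M^2)+\int_0^{M^2}(t-k^2)_+\psi''(t)\,dt .
\]
By \eqref{budgets} the affine part does not contribute to $\sum\psi_kT_k$. Therefore
\begin{equation}
\sum\psi_kT_k=-\int_0^{M^2}\Phi(\sqrt t)\,t\,\psi''(t)\,dt=2\Gamma\,\beta(1-\beta)\frac{\cJ}{I_*},
\label{taylor}
\end{equation}
where
\begin{equation}
\cJ:=2\int_0^M\Phi(K)\Big(\frac KM\Big)^{2\beta}\frac{dK}K,\qquad I_*:=\frac{2\Gamma}{\psi(M^2)} .
\end{equation}
Thus $\cJ$ is a mean of the flux with a positive weight, and $cI_M\le I_*\le CI_M$.

The friction term in \eqref{balance} is controlled by
\begin{equation}
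\eta:=\frac1\Gamma\sum\min\Big\{\alpha_k,\frac{\alpha_k^2}{2\nu_k}\Big\}.
\end{equation}
Indeed, for all $y>0$,
\[
\alpha_k(1-y)\le\frac{\nu_k(1-y)^2}{2y}+\min\Big\{\alpha_k,\frac{\alpha_k^2}{2\nu_k}\Big\}.
\]
This is trivial for $y\ge1$, and for $y<1$ it follows from Young's inequality and $1-y\le1$. Combining it with \eqref{balance}--\eqref{taylor}, we obtain the sum rule
\begin{equation}
\beta(1-\beta)\frac{\cJ}{I_*}=\Sigma\quad(\alpha=0),\qquad\quad
\beta(1-\beta)\frac{\cJ}{I_*}\ge\frac\Sigma2-\eta\quad(\alpha\ge0).
\label{sumrule}
\end{equation}
The sign of $\cJ$ implied by $\Sigma\ge0$ is the criterion of \cite{BM05}, written for the energy flux. We now determine its size.

\subsection{The transfer survives the inviscid limit}

Appendix~\ref{ap:lower} proves the main estimate of the paper,
\begin{equation}
\Sigma+\eta\ \ge\ \frac{c\,\beta^2(1-\beta)^2}{1+\cR^{-2}+Z/Z_M}.
\label{lower}
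\end{equation}
The idea is as follows. If $\Sigma$ were small, the modes near the cut-off would be close to the Gaussian law. Unless $\beta$ is $0$ or $1$, the non-linearity drives that law away from itself at a definite rate, which is incompatible with stationarity.

In the other direction, appendix~\ref{ap:upper} shows that
\begin{equation}
\Sigma\le C\eps^2(1-\eps)^2\qquad(n=1,\ \alpha=0,\ 0\le\eps<2).
\label{upper}
\end{equation}

\begin{result}
\label{res:size}
Let $\cR\ge1$.

(a) For ordinary viscosity, no friction, $0<\eps<2$ and $\eps\ne1$,
\begin{equation}
c\,(2-\eps)\ \le\ \frac{\cJ}{\eps(1-\eps)\,F_0M^{4-2\eps}}\ \le\ C .
\label{twosided}
\end{equation}
The lower bound also holds with friction, provided $\eta\le c\,(2-\eps)\eps^2(1-\eps)^2$.

(b) Let $n\ge1$ and $\eps<3$ satisfy $\beta>1$, and take Ekman friction $\alpha=\mu\,\nu M^{2n}$. There is $\mu_0(n,\eps)>0$ such that, for $0<\mu\le\mu_0$,
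\begin{equation}
\cJ\le-c_\eps\,\mu\,F_0M^{4-2\eps}.
\label{hyper}
\end{equation}
\end{result}

To prove this, write $\Sigma/2-\eta=(\Sigma+\eta)/2-3\eta/2$ in \eqref{sumrule} and insert \eqref{lower}. It remains to bound $Z$ and $\eta$.

In case (a), the energy budget gives $2\nu Z\le I_{\mathcal E}$, hence $Z/Z_M\le C/(2-\eps)$. This yields the lower bound. The upper bound follows from \eqref{upper}.

In case (b), the enstrophy budget gives $2\alpha Z\le I_{\mathcal Z}$, hence $Z/Z_M\le C_\eps/\mu$. The right side of \eqref{lower} is then at least $c_\eps\mu$. By \eqref{lattice} and dominated convergence,
\[
\eta\le C\int_0^1\min\{\mu,\mu^2s^{-n}\}\,ds=o(\mu).
\]
This proves \eqref{hyper}.

No constant depends on $\cR$ or on $LM$, so the inviscid and infinite-volume limits may be taken in any order. Part (b) covers hyperviscosity and the range $2\le\eps<3$.

\subsection{The efficiency of the inverse cascade: $\eps<2$}

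A large-scale flow fed by random small-scale forces acts as the load of a heat engine, so the second law should limit its power. The Cram\'er--Rao inequality $\av{\xi_k^2}\ge1/E_k$ turns \eqref{fisher} into
\begin{equation}
\sum\frac{\gamma_kf_k}{d_k}\le\sum\gamma_k .
\label{secondlaw}
\end{equation}

Take $a>0$ and $b\ge0$, and put $w_k=1+bk^2$. The budgets give $\sum w_k(d_k-f_k)=0$, so
\[
-\Pi(K)\le\sum_{|k|\le K}(w_kd_k-f_k)=\sum_{|k|\le K}bk^2f_k+\sum_{|k|>K}w_k(f_k-d_k).
\]
In the last sum we use $w_kd_k\ge2\sqrt{aw_k\gamma_kf_k}-a\gamma_kf_k/d_k$, and then \eqref{secondlaw}. This yields
\begin{equation}
-\Pi(K)\le\sum_{|k|\le K}(a\gamma_k+bk^2f_k)+\sum_{|k|>K}\Big(\sqrt{w_kf_k}-\sqrt{a\gamma_k}\Big)^2 .
\label{carnot}
\end{equation}
The inequality holds for arbitrary positive $f_k$ and $\gamma_k$, at every Reynolds number and resolution.

\begin{result}
\label{res:eff}
Let $0\le\eps<2$. If $\eta\to0$, then
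\begin{equation}
\theta\le(2-\eps)\inf_{a>0,\,b\ge0}\int_0^1\Big(\sqrt{(1+bs)s^{1-\eps}}-\sqrt{as^n}\Big)^2ds\le\Big(\frac{n-1+\eps}{n+3-\eps}\Big)^2 .
\label{eff}
\end{equation}
For ordinary viscosity and Ekman friction of any strength,
\begin{equation}
\theta\le\max\Big\{\Big(\frac{\eps}{4-\eps}\Big)^2,\Big(\frac{1-\eps}{3-\eps}\Big)^2\Big\},
\label{effall}
\end{equation}
which is at most $1/9$ for $\eps\le1$.
\end{result}

For \eqref{eff}, the Cauchy--Schwarz inequality gives $\sum\alpha_k\le(\eta+\sqrt{2\eta})\Gamma$, so friction drops out of \eqref{carnot} in the limit. After rescaling $a$ and $b$, the sums converge to integrals over $s=k^2/M^2$. The last member of \eqref{eff} is the minimum over $a$ at $b=0$.

For \eqref{effall}, the same minimization in \eqref{carnot} gives
\[
-\Pi(K)/I_{\mathcal E}\le1-\Big(\sum_{|k|>K}\sqrt{\hat f_k\hat\gamma_k}\Big)^2,
\]
where hats denote normalization to unit sum. The sum is concave in $\hat\gamma$, and $\hat\gamma$ is a convex combination of the normalized profiles $k^2$ and $1$. The worst case is therefore one of these two. They give the last member of \eqref{eff} with $n=1$ and $n=0$.

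For $n=1$ the bound \eqref{eff} also vanishes as $\delta=|\eps-1|\to0$. With $a=b=1/\delta$, the integrand is at most
\[
2s^{-\delta}\min\{1,\delta/s\}+2\delta^{-1}s\,\big(s^{(1-\eps)/2}-1\big)^2 ,
\]
so $\theta\le C\delta\ln(1/\delta)$ for $\delta\le1/4$.

\subsubsection*{Stirring with a local component}

The model renormalized in \cite{Ho98} has $f_k=L^{-2}(F_1k^2+F_0|k|^{2-2\eps})$ with $F_1>0$. Let $n=1$ and $\alpha=0$, and choose $b=0$ and $a\gamma_k=F_1k^2/L^2$ in \eqref{carnot}. With $k_T=(F_0/F_1)^{1/(2\eps)}$, each square is at most $L^{-2}F_0|k|^{2-2\eps}\min\{1,(k_T/|k|)^{2\eps}\}$. Hence
\begin{equation}
-\Pi(K)\le CF_1K^4+
\begin{cases}
C\,I_M\,(k_T/M)^{\eps}, & 0<\eps\le1,\\[2pt]
C_\eps F_0\,k_T^{4-2\eps}, & 1<\eps<2.
\end{cases}
\end{equation}
At fixed $K$, $F_0$ and $F_1$, the right side is $o(M^{4-2\eps})$, whatever the viscosity. In that model the leading term of \eqref{khm} is absent for every $0<\eps<2$.

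\subsection{Thermal stirring: $\eps=0$}

With friction, the steady state at $n=1$, $\eps=0$ is no longer a Gaussian equilibrium. It is nevertheless close to one.

\begin{result}
\label{res:thermal}
Let $n=1$, $\eps=0$, $m=0$ and $k_\alpha=\sqrt{\alpha/\nu}$. For $C/L\le K\le M$, let $Y$ be the energy in the octave $K/2<|k|\le K$ divided by its equipartition value, which is $F_0/(2\nu L^2)$ per mode. At every Reynolds number,
\begin{equation}
\frac{(Y-1)^2}{Y}\le C\Big(\frac{k_\alpha}K\Big)^4\ln\Big(2+\frac M{k_\alpha}\Big).
\end{equation}
\end{result}

Here $\beta=0$, so \eqref{sumrule} gives $\Sigma\le2\eta$. By \eqref{lattice}, $\Gamma\eta\le CL^2\nu k_\alpha^4\ln(2+M/k_\alpha)$. On the other hand, $Y$ is the mean of $y_k$ over the octave, and $(y-1)^2/y$ is convex. Hence \eqref{CR} gives $\Gamma\Sigma\ge cL^2\nu K^4(Y-1)^2/Y$, and the result follows.

Up to the logarithm, the octave-averaged spectrum is therefore proportional to $p$ throughout $k_\alpha\ll p\le M$. This is the renormalization group prediction at $\eps=0$.

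\section{Comparison with the numerical experiments}
\label{sec:numerics}

We report no new simulations. In the runs of \cite{MMM} at $\eps=0$, the force extends to the dealiasing cut-off $M=341$. Up to the shape of that cut-off, they integrate \eqref{ns}. The viscosity has order $n=4$, and was regarded in \cite{MMM} as a regularization.

That choice moves the system from $\beta=0$ to $\beta=3$. With $n=1$ and weak Ekman friction, Result~\ref{res:thermal} shows that the same computation would give a spectrum proportional to $p$, however small the viscosity. With $n=4$, Result~\ref{res:size}(b) gives a transfer with Kraichnan's sign which persists in the inviscid limit.

At $\eps=0$ this sign holds for any friction. If we define $\psi_k=2\gamma_k/f_k$, the derivation of \eqref{balance} gives $\sum\psi_kT_k\ge0$. The function $\psi(t)\propto\nu t^3+\alpha t^{-1-m}$ is strictly convex. By the first equality in \eqref{taylor}, a mean of $\Phi$ with positive weight is then non-positive. This agrees with Kraichnan's closure result that the $2d$ eddy viscosity can be negative, depending on the small-scale spectrum \cite{Kr76}.

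In three dimensions the order of the viscosity has no such effect on the sign. There $\psi\propto|k|^{2n-1+2\eps}$ is increasing for every $n\ge1$. Summation by parts in $\sum\psi_kT_k\ge0$ then shows that the weighted flux is never inverse.

For $n=4$, $\eps=0$ and weak friction, \eqref{eff} gives $\theta\le9/49\approx0.18$. A heuristic estimate suggests that little is lost in this bound. If the small scales reach enstrophy equipartition as $\cR\to\infty$, the budgets \eqref{budgets} give $\theta=(\beta-1)/[n(3-\eps)]$, which equals $1/6$ here. For $n=1$ and $\eps=3/2$, the same estimate gives $1/3$, against the bound $9/25$.

\section{Discussion and conclusions}
\label{sec:discussion}

When force and dynamics share a cut-off, the injection rates alone do not determine the regime. The dissipation enters through $\beta=n-1+\eps$, even at infinite Reynolds number. With ordinary viscosity, the mean transfer is of order $F_0M^{4-2\eps}$ and changes sign linearly at $\eps=1$. At $\eps=0$ the disagreement found in \cite{MMM} can be traced to the different values of $\beta$ in the theory and in the simulations.

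The results have three limitations.
\begin{enumerate}
\item They concern the truncated equation. If modes beyond the forcing cut-off are kept and $\nu\to0$ is taken first, enstrophy can escape to them. We neither prove nor exclude \eqref{khm} in that limit.
\item The quantity $\cJ$ is a mean over wave-numbers, weighted towards the cut-off. We do not obtain the sign of $\Phi(K)$ at each $K$, nor the infra-red exponent of the spectrum for general $\eps$.
\item We bound $\theta$ only from above. A cascade carrying a small share of the power is not excluded for $0<\beta<1$, and a flux over a wide range of scales is not proved for $\beta>1$.
\end{enumerate}

\appendix

\section{The entropy identity}
\label{ap:fisher}

Let $\mathcal L$ be the generator of \eqref{sde}. By \eqref{cons} the drift has divergence $-\sum\gamma_k$. Since $\mathcal L^*\rho=0$, every smooth $H$ satisfies
\[
\mathcal L^*H(\rho)=\tfrac12H''(\rho)\sum f_k(\partial_k\rho)^2-\big(\rho H'(\rho)-H(\rho)\big)\sum\gamma_k .
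\]
Choose $H=\rho\ln\rho-(\rho+N)\ln(1+\rho/N)$. Then
\[
H''=\frac N{\rho(\rho+N)},\qquad \rho H'-H=N\ln(1+\rho/N),\qquad |H|\le C_N(\rho+\sqrt\rho).
\]
As $\rho$ has finite moments, $H(\rho)$ is integrable.

Integrate the identity against $\chi(|u|/R)$, where $\chi$ is a smooth non-increasing cut-off equal to one near zero. By energy conservation, $\mathcal L\chi(|u|/R)$ is bounded uniformly in $R\ge1$, and it tends to zero pointwise. The left side therefore vanishes as $R\to\infty$. Monotone convergence, first in $R$ and then in $N$, gives \eqref{fisher}.

In particular $\xi_k$ is square integrable. Hence $\av{\xi_kh}=-\av{\partial_kh}$ whenever $h$ and $\partial_kh$ grow at most polynomially.

\section{Lower bound on the entropy production}
\label{ap:lower}

Rescale lengths, times and velocities so that $M=\nu=F_0=1$. The side of the box, still written $L$, becomes $LM$. The term $B$ is multiplied by $\cR$ and $Z$ becomes $Z/Z_M$, while $\Sigma$ and $\eta$ are unchanged. We may assume that $\Sigma\le1$ and that $\eta$ is below a small constant, since otherwise \eqref{lower} is trivial.

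Split $\omega=\omega_l+\omega_h$ into low modes $|k|\le1/5$ and high modes $|k|>1/5$. On the high modes $f_k$ is comparable to $L^{-2}$ and $\psi_k$ to $L^2$. Also $\Gamma\le CL^2$. An overbar denotes the spatial average, and
\[
\|h\|^2=\av{\overline{|h|^2}},\qquad \|h\|_1=\av{\overline{|h|}}.
\]

\paragraph{Step 1: a bounded observable.}
Only second moments of $\omega$ are controlled uniformly. We therefore replace the usual triple correlation by a bounded function.

Let $k_1=(1/2,0)$, $k_2=(0,2/3)$ and $k_3=-k_1-k_2$, with moduli $1/2$, $2/3$ and $5/6$. Fix a Schwartz function $\varphi$ whose Fourier transform is even, takes values in $[0,1]$, equals one near the six points $\pm k_j$, and vanishes at distance greater than $1/50$ from them. Sums of three of these points are either zero or of length at least $1/2$. Hence every closed triad in the support of $\hat\varphi$ lies near a permutation of $\pm(k_1,k_2,k_3)$.

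Set $X=\varphi*\omega=\varphi*\omega_h$, and define
\[
g=\overline{\sin X},\qquad G=\sum B_k\partial_kg=-\overline{\cos X\;\varphi*(v\cdot\nabla\omega)} .
\]

\paragraph{Step 2: comparison with a Gaussian field.}
We use the following consequence of the inequalities of Talagrand and Gross \cite{Ta96,Gr75}. Let $\rho_0$ be a centered Gaussian density with independent coordinates, whose inverse variances are at least $\kappa$. For any smooth positive probability density $\rho_1$, the quadratic Wasserstein distance satisfies
\[
W_2^2(\rho_1,\rho_0)\le\kappa^{-2}\int\rho_1\,|\nabla\ln(\rho_1/\rho_0)|^2 .
\]

Take for $\rho_1$ the law of the high modes given the low ones, and for $\rho_0$ the Gaussian law with inverse variances $\psi_k$. The components of $\nabla\ln(\rho_1/\rho_0)$ are then the $r_k$. Choosing an optimal coupling for each value of the low modes, we obtain a homogeneous Gaussian field $\zeta$, supported on the high modes and \emph{independent of $\omega_l$}, with
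\begin{equation}
\av{|\hat\zeta_k|^2}=\frac{k^2}{\psi_k},\qquad \|\omega_h-\zeta\|^2\le CL^{-4}\sum_{\rm high}\av{r_k^2}\le C\Sigma .
\label{coupling}
\end{equation}
In particular $\|\zeta\|\le C$ and $\|\omega_h\|\le C$.

\paragraph{Step 3: stationarity makes $\av G$ small.}
This step uses the standard method of bounding a current by the entropy production \cite{DS18}. From $\av{\mathcal Lg}=0$ and an integration by parts,
\[
\cR\av G=\sum\big\langle(\tfrac12f_kr_k+\alpha_ku_k)\,\partial_kg\big\rangle .
\]
Here $\partial_kg=|k|\hat\varphi(k)\,\overline{e_k\cos X}$. It vanishes outside the support of $\hat\varphi$, and $\sum(\partial_kg)^2\le1$ by Bessel's inequality. The term containing $r_k$ is thus at most $C(\Gamma\Sigma L^{-2})^{1/2}\le C\sqrt\Sigma$.

Let $\alpha_*=\alpha(2/5)^{-2m}$. On the support of $\hat\varphi$ we have $\alpha_k\le\alpha_*$, so the friction term is at most $C\alpha_*\|\omega_h\|$. At least $cL^2$ modes have $|k|\le2/5$, and on them $\alpha_k\ge\alpha_*$. Hence $\eta\ge c\min\{\alpha_*,\alpha_*^2\}$, which gives $\alpha_*\le C\sqrt\eta$. Altogether
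\begin{equation}
|\av G|\le C\cR^{-1}\big(\sqrt\Sigma+\sqrt\eta\big).
\label{small}
\end{equation}

\paragraph{Step 4: $\av G$ is close to its Gaussian value.}
Let $v[h]$ be the velocity with vorticity $h$. Define
\[
Q(h,h')=-\varphi*(v[h]\cdot\nabla h'),\qquad
S(h)=Q(\omega_l,h)+Q(h,\omega_l)+v[\omega_l]\cdot\nabla(\varphi*h).
\]
The field $v[\omega_l]\cdot\nabla\omega_l$ has wave-numbers at most $2/5$, so $Q(\omega_l,\omega_l)=0$. Incompressibility gives $\overline{\cos X\,v[\omega_l]\cdot\nabla X}=0$. Therefore
\[
G=\overline{\cos X\,\big[Q(\omega_h,\omega_h)+S(\omega_h)\big]} .
\]

The last term of $S$ removes sweeping by the large scales. This can be seen from the representations
\begin{align*}
Q(h,h')(x)&=-\int\nabla\varphi(z)\cdot(v[h]\,h')(x-z)\,d^2z,\\
S(h)(x)&=\int\nabla\varphi(z)\cdot\Big\{\big(v[\omega_l](x)-v[\omega_l](x-z)\big)h(x-z)-(v[h]\,\omega_l)(x-z)\Big\}d^2z .
\end{align*}
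The velocity increment has norm at most $|z|\,\|\omega_l\|\le|z|\sqrt Z$. For high-mode fields $h,h'$ we have $\|v[h]\|\le5\|h\|$, and so
\[
\|Q(h,h')\|_1\le C\|h\|\,\|h'\|,\qquad \|S(h)\|_1\le C\sqrt Z\,\|h\| .
\]
Since $\zeta$ is homogeneous, Gaussian and independent of $\omega_l$, we also have the mean-square bounds
\[
\|Q(\zeta,\zeta)\|\le C,\qquad \|S(\zeta)\|\le C\sqrt Z .
\]

Put $X_0=\varphi*\zeta$. In $G$, first replace $\omega_h$ by $\zeta$ inside the square bracket, using the $\|\cdot\|_1$ bounds. Then replace $X$ by $X_0$, using the mean-square bounds and $\|\cos X-\cos X_0\|\le\|\omega_h-\zeta\|$. The term $\av{\cos X_0\,S(\zeta)}$ vanishes, because it is odd in $\zeta$ at fixed $\omega_l$. By \eqref{coupling},
\begin{equation}
|\av G-G_0|\le C\sqrt\Sigma\,(1+\sqrt Z),\qquad G_0:=\av{\cos X_0\;Q(\zeta,\zeta)} .
\label{close}
\end{equation}

\paragraph{Step 5: the Gaussian value is not small.}
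The variable $Q(\zeta,\zeta)(x)$ is a quadratic form in $\zeta$. Its mean is zero, since it is homogeneous and has zero spatial average. Gaussian integration gives
\[
G_0=-\tfrac12e^{-\av{X_0^2}/2}\av{X_0^2\,Q(\zeta,\zeta)},\qquad \av{X_0^2}\le C .
\]

The Fourier coefficient of $-v[\zeta]\cdot\nabla\zeta$ at $k$ is $\frac12\sum_{p+q=k}(p\times q)(q^{-2}-p^{-2})\hat\zeta_p\hat\zeta_q$. Wick's theorem and cyclic symmetrization yield
\[
\av{X_0^2\,Q(\zeta,\zeta)}=\frac13\sum_{k+p+q=0}\hat\varphi(k)\hat\varphi(p)\hat\varphi(q)\,\frac{(p\times q)\,D_{kpq}}{\psi_k\psi_p\psi_q},
\]
where
\[
D_{kpq}=(p^2-q^2)\psi_k+(q^2-k^2)\psi_p+(k^2-p^2)\psi_q .
\]
The mean value theorem for divided differences, applied to $\psi(t)=2L^2t^\beta$, gives
\[
D_{kpq}=L^2\beta(1-\beta)\,t_*^{\beta-2}\,(k^2-p^2)(p^2-q^2)(q^2-k^2)
\]
for some $t_*\in[1/5,1]$.

The product $(p\times q)(k^2-p^2)(p^2-q^2)(q^2-k^2)$ is invariant under permutations and under reversal of the triad. By Step 1, it has a fixed sign and is bounded away from zero on all contributing triads. Hence all terms of the sum have the same sign. For large $L$, at least $cL^4$ of them have modulus at least $c|\beta(1-\beta)|L^{-4}$. Thus
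\[
|G_0|\ge c\,|\beta(1-\beta)| .
\]

Together with \eqref{small} and \eqref{close}, this gives
\[
c\,|\beta(1-\beta)|\le C\big(\sqrt\Sigma+\sqrt\eta\big)\big(1+\cR^{-1}+\sqrt Z\big).
\]
Squaring proves \eqref{lower}.

\section{Upper bound on the entropy production}
\label{ap:upper}

Let $n=1$ and $\alpha=0$, and use the units of appendix~\ref{ap:lower}. Write $s=k^2$ and $y=y_k$. We have $\Gamma\Sigma=\sum s(y-1)$. By \eqref{budgets}, $\sum s^{1-\eps}\ell(s)(y-1)=0$ for every affine $\ell$. Writing $\Gamma\Sigma=2\Gamma\Sigma-\Gamma\Sigma$ and using \eqref{CR} for the last term, we get
\[
\Gamma\Sigma\le\sum s^{1-\eps}\Big[2(s^\eps-\ell)(y-1)-s^\eps\frac{(y-1)^2}y\Big].
\]
The bracket equals $2\ell-(2\ell-s^\eps)y-s^\eps/y$. If $2\ell\ge s^\eps$, it is at most $(\sqrt{2\ell-s^\eps}-\sqrt{s^\eps})^2\le2(\ell-s^\eps)^2/\ell$. Hence
\[
\Gamma\Sigma\le2\sum s^{1-\eps}\frac{(\ell-s^\eps)^2}\ell .
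\]

We choose $\ell$ according to the value of $\eps$.
\begin{itemize}
\item For $\eps\le3/4$, take $\ell=1$. The summand is at most $\eps^2\ln^2s$.
\item For $1\le\eps<2$, take $\ell=s$. The summand is at most $(\eps-1)^2\ln^2s$.
\item For $\eps=1-\delta$ with $0<\delta<1/4$, take $\ell=s+\delta^2$. If $s\ge2^{-1/\delta}$, then $s^\eps\le2s$. Otherwise $s^\eps\le2^{1-1/\delta}\le2\delta^2$. So $2\ell\ge s^\eps$ in both cases. Since $0\le s^\eps-s\le\delta s^\eps|\ln s|$, the summand is at most $2\delta^2(1+\ln^2s)$.
\end{itemize}
By \eqref{lattice}, $\sum(1+\ln^2s)\le CL^2\le C\Gamma$. This proves \eqref{upper}.

\end{document}
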